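\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LU}{\mathcal{U}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Positive solutions of the chordal BPZ system\\ and their semi-classical limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Wu classified the $C^1$ solutions of the Hamilton--Jacobi system obtained formally from the chordal Belavin--Polyakov--Zamolodchikov (BPZ) equations as $\kappa\to0$. They left open whether these solutions are limits of BPZ solutions. We remove the $C^1$ hypothesis and prove the convergence, for every number $n$ of points and every eigenvalue $\lambda\ge0$. The viscosity solutions of the limiting system are the minima of smooth solutions. For $\kappa\in(0,8)$, the nonnegative BPZ solutions form a simplicial cone with one extreme ray for each smooth solution. Each extreme ray has WKB asymptotics on the whole chamber. The logarithmic limits of positive BPZ solutions are exactly the viscosity solutions.
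\end{abstract}

\tableofcontents

\section{Introduction}
By Dub\'edat's commutation relations~\cite{Dub}, the drifts of several consistently grown Schramm--Loewner evolutions (SLEs) derive from a single positive partition function, which obeys the null-vector equations of~\cite{BPZ}. On the chamber $\LX_n=\{x\in\R^n:x_1<\cdots<x_n\}$, with parameters $\kappa>0$ and $\lambda\in\R$, these equations read
\begin{equation}\label{BPZ}
\frac{\kappa}{2}\partial_j^2\LZ+\sum_{\ell\ne j}\left(\frac{2\partial_\ell\LZ}{x_\ell-x_j}-\frac{(6-\kappa)/\kappa}{(x_\ell-x_j)^2}\LZ\right)=\frac{\lambda}{\kappa}\LZ,\qquad 1\le j\le n.
\end{equation}
Writing $\LZ=\ee^{-\LU/\kappa}$ and formally letting $\kappa\to0$ leads to
\begin{equation}\label{HJ}
\Ham_j(x;\nabla\LU)=\lambda,\quad 1\le j\le n,\qquad\text{where }\Ham_j(x;u):=\frac12u_j^2-\sum_{\ell\ne j}\left(\frac{2u_\ell}{x_\ell-x_j}+\frac{6}{(x_\ell-x_j)^2}\right).
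\end{equation}
Chen and Wu~\cite{CW} proved that, up to additive constants, \eqref{HJ} has $2^n$ solutions of class $C^1$ if $\lambda>0$, has $\binom n{\lfloor n/2\rfloor}$ if $\lambda=0$, and has none if $\lambda<0$. We denote these solutions by $\LU_\sigma$ and index them by words $\sigma$ in
\[
\Sigma_n:=\{\pm1\}^n\quad\text{if }\lambda>0,\qquad\qquad \Sigma_n:=\Big\{\sigma\in\{\pm1\}^n:\sum_j\sigma_j\in\{0,1\}\Big\}\quad\text{if }\lambda=0.
\]
For $\lambda>0$, the label is fixed by requiring $\nabla\LU_\sigma\to-\sqrt{2\lambda}\,\sigma$ as all gaps $x_{j+1}-x_j$ tend to infinity. For $\lambda=0$ it is fixed by continuity in $\lambda$. See Section~\ref{sec:KZ}.

Two issues are raised in~\cite[Appendix~B]{CW}. First, it is left open how to choose solutions of~\eqref{BPZ} whose logarithmic limits give all the $\LU_\sigma$. Second, a sum of two positive solutions can have a limit that is not differentiable, so the class $C^1$ is too small to contain the limits. We settle both.

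A continuous function $\LU:\LX_n\to\R$ is a \emph{viscosity solution} of~\eqref{HJ} if, for all $j$ and $x$, we have $\Ham_j(x;p)\le\lambda$ for $p$ in the superdifferential $D^+\LU(x)$, and $\Ham_j(x;p)\ge\lambda$ for $p$ in the subdifferential $D^-\LU(x)$.

\begin{theorem}\label{thm:visc}
Fix $n\ge2$. If $\lambda<0$, then~\eqref{HJ} has no viscosity solution. If $\lambda\ge0$, its viscosity solutions are exactly the functions
\begin{equation}\label{min}
\LU=\min_{\sigma\in\Sigma_n}(\LU_\sigma+c_\sigma),\qquad c_\sigma\in(-\infty,+\infty]\text{ not all infinite}.
\end{equation}
The constants $c_\sigma$ are uniquely determined by $\LU$.
\end{theorem}

\begin{theorem}\label{thm:cone}
Fix $n\ge2$, $\lambda\ge0$ and $\kappa\in(0,8)$. There are linearly independent positive solutions $\LZ_\sigma$, $\sigma\in\Sigma_n$, of~\eqref{BPZ} such that the nonnegative solutions of~\eqref{BPZ} are exactly the sums $\sum_\sigma a_\sigma\LZ_\sigma$ with all $a_\sigma\ge0$. When $\lambda>0$, the $\LZ_\sigma$ form a basis of the solution space.
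\end{theorem}

Theorem~\ref{thm:cone} assumes no growth condition and no Ward identity. It characterizes the $\LZ_\sigma$, up to scalars, as the extreme nonnegative solutions.

\begin{theorem}\label{thm:limit}
Fix $n\ge2$, $\lambda\ge0$ and $x^0\in\LX_n$. Normalize $\LZ_\sigma(x^0)=1$ and $\LU_\sigma(x^0)=0$. There are smooth positive functions $A_\sigma$ such that, as $\kappa\to0$,
\begin{equation}\label{WKB}
\ee^{\LU_\sigma/\kappa}\LZ_\sigma=A_\sigma+O(\kappa)\qquad\text{in }C^\infty_{\rm loc}(\LX_n).
\end{equation}
When $\lambda>0$, the function $A_\sigma$ is a constant multiple of $|\det(\partial\Ham_i/\partial u_\ell)(x;\nabla\LU_\sigma)|^{-1/2}$. Moreover, uniformly over all positive solutions $\LZ=\sum_\sigma a_\sigma\LZ_\sigma$ and locally uniformly on $\LX_n$,
\begin{equation}\label{tropical}
-\kappa\log\LZ=\min_{\sigma}(\LU_\sigma-\kappa\log a_\sigma)+O(\kappa).
\end{equation}
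The locally uniform limits of $-\kappa\log\LZ$, for positive solutions $\LZ$ and $\kappa\to0$, are exactly the viscosity solutions of~\eqref{HJ}.
\end{theorem}

We now compare with earlier work. For $\lambda=0$, the M\"obius-covariant members of our family are the pure partition functions of multiple SLE. Their positivity for $\kappa\in(0,8)$ is known, see~\cite{FLPW} and its references, and their logarithmic limits come from the large deviation analysis of Peltola and Wang~\cite{PW}. Chen, Huang and Wu~\cite{CHW} determined the linear solution spaces of~\eqref{BPZ} and excluded positive solutions for $\lambda<0$. They constructed a positive basis when $\lambda>0$ and $\kappa=4$, and a positive basis of the translation-invariant solutions when $\lambda=0$ and $\kappa\le4$. Radial positive bases for $\kappa\le4$ are constructed in~\cite{HW}. Local asymptotic solutions of the Knizhnik--Zamolodchikov (KZ) equations go back to Reshetikhin and Varchenko~\cite{RV}. In~\eqref{WKB}, by contrast, a single solution follows a single branch on the entire chamber, including the regions where that branch is exponentially smaller than the others. Our proofs use no probability, and we do not construct the associated random curves.

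\subsection{Dominant directions and the link inequality}
Write $k^\sigma:=-\nabla\LU_\sigma$. A vector $w\in\R^n$ is \emph{$\sigma$-dominant} at $x$ if $w\cdot(k^\sigma-k^{\sigma'})\ge0$ for all $\sigma'$. It is \emph{strictly} $\sigma$-dominant if the inequality is strict for all $\sigma'\ne\sigma$. A piecewise smooth path is (strictly) $\sigma$-dominant if its velocity is. Consider the Loewner vector fields
\[
W_j^\sigma:=k_j^\sigma\,\mathbf e_j+\sum_{\ell\ne j}\frac{2}{x_\ell-x_j}\,\mathbf e_\ell,
\]
which for $\lambda=0$ generate the multiple SLE(0) dynamics of~\cite{PW,ABKM}. Subtracting the $j$-th equation~\eqref{HJ} for $\sigma'$ from the one for $\sigma$ gives
\begin{equation}\label{dominant}
W_j^\sigma\cdot(k^\sigma-k^{\sigma'})=\tfrac12(k_j^\sigma-k_j^{\sigma'})^2.
\end{equation}
So every branch dominates all the others along its own Loewner flow. The next proposition lets us determine where this flow ends.

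We call $j$ a \emph{descent} of $\sigma$ if $(\sigma_j,\sigma_{j+1})=(+1,-1)$, and then write $\hat\sigma\in\Sigma_{n-2}$ for the word with these two letters deleted. A word without descents is \emph{sorted}. The \emph{$j$-th wall} is the set $\{x_1<\cdots<x_j=x_{j+1}<\cdots<x_n\}$. Near it we use the coordinates $r=x_{j+1}-x_j$, $\xi=(x_j+x_{j+1})/2$ and $\hat x=(x_\ell)_{\ell\ne j,j+1}$.

\begin{proposition}\label{prop:link}
Fix $\lambda\ge0$. If $j$ is a descent of $\sigma$, then
\begin{equation}\label{link}
k_j^\sigma\ge\frac6{x_{j+1}-x_j}\qquad\text{and}\qquad k^\sigma_{j+1}\le-\frac6{x_{j+1}-x_j}\qquad\text{on }\LX_n.
\end{equation}
In this case $\LU_\sigma-6\log r$ extends analytically to the $j$-th wall, where it equals $\LU_{\hat\sigma}(\hat x)$ plus a constant. If $j$ is not a descent of $\sigma$, then $\partial_r\LU_\sigma=-2/r+O(1)$ near each point of the wall.
\end{proposition}

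Our proof uses the real locus of the quasi-exponentials of~\cite{CW}. The idea of following this locus as the critical points move is due to Eremenko and Gabrielov~\cite{EG} in the rational case.

\subsection{Global bounds for the KZ system}
Put $b=\sqrt{2\lambda}$ and $V=\R^{\Sigma_n}$, with the standard inner product and standard basis $(\delta_\sigma)$. Let $\tau_j\in V$ be the function $\sigma\mapsto\sigma_j$; we use the same symbol for multiplication by it. Let $P_{j\ell}$ exchange the letters $j$ and $\ell$. The KZ system is
\begin{equation}\label{KZ}
\kappa\partial_j\Psi=K_j\Psi,\qquad K_j:=b\tau_j+\sum_{\ell\ne j}\frac{4P_{j\ell}-2}{x_j-x_\ell}.
\end{equation}
The passage between scalar systems like~\eqref{BPZ} and KZ systems is of the type found by Matsuo~\cite{Mat}. For~\eqref{BPZ} itself it is carried out, in other coordinates, in~\cite{CHW}.

\begin{proposition}\label{prop:bounds}
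Fix $\lambda\ge0$. The additive constants in the $\LU_\sigma$ can be chosen so that the following holds. For every $\kappa>0$, the system~\eqref{KZ} has a basis of solutions $(\Psi_\sigma)_{\sigma\in\Sigma_n}$ with
\begin{equation}\label{twosided}
\ee^{-\LU_\sigma/\kappa}\le|\Psi_\sigma|\le D(\kappa)\,\ee^{-\LU_\sigma/\kappa}\qquad\text{on all of }\LX_n,
\end{equation}
where $D(\kappa)<\infty$ and $D(\kappa)\to1$ as $\kappa\to0$.
\end{proposition}

We construct the dual basis first. Its elements are iterated collision limits, as in the work of Flores and Kleban~\cite{FK}. Because the $K_j$ are symmetric, \eqref{dominant} gives an exact monotonicity property for dual solutions, and this carries estimates from the walls to the whole chamber.

\paragraph*{Outline.}
Section~\ref{sec:pre} relates~\eqref{BPZ} and~\eqref{HJ} to the KZ system and studies the walls. Section~\ref{sec:paths} proves Proposition~\ref{prop:link} and constructs dominant paths. Section~\ref{sec:positive} proves Proposition~\ref{prop:bounds} and Theorems~\ref{thm:cone} and~\ref{thm:limit}. Section~\ref{sec:visc}, which does not depend on Section~\ref{sec:positive}, proves Theorem~\ref{thm:visc}. Appendix~\ref{app} contains two lemmas that are specific to $\lambda=0$.

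\section{Preliminaries}\label{sec:pre}
We write $\Delta=\prod_{i<\ell}(x_\ell-x_i)$, $w_0=(1,2,\ldots,n)$, and $K_w=\sum_jw_jK_j$. Inductions run from $n-2$ to $n$ and start at $n=0,1$, where the only words are sorted. A hat marks an object for $n-2$ points. We use the following known results, which are trivial for $n\le1$.
\begin{itemize}
\item[(F1)] \cite[Section~3 and Appendix~A]{CW}. Let $\lambda\ge0$. Up to constants, \eqref{HJ} has $\#\Sigma_n$ solutions of class $C^1$, and they are smooth. At each $x$, their gradients are distinct and are all the real solutions $u$ of $\Ham_1(x;u)=\cdots=\Ham_n(x;u)=\lambda$.
\item[(F2)] \cite[Propositions~1.2 and~3.6]{CW}. Let $\lambda>0$ and let $\LU$ be one of these solutions. Put $k=-\nabla\LU(x)$ and
\[
G(z)=\lambda+\sum_\ell\left(\frac6{(z-x_\ell)^2}+\frac{2k_\ell}{z-x_\ell}\right).
\]
There is a function $f(z)=\ee^{bz/2}R(z)$ with Schwarzian derivative $S_f=-G/4$, whose critical points are $x_1,\ldots,x_n$, all simple. Here $R$ is a ratio of coprime real polynomials whose coefficients are smooth in $x$.
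\item[(F3)] \cite[Theorems~1.1 and~1.2]{CHW}. The solution space of~\eqref{BPZ} has dimension $2^n$. For $\lambda=0$, its translation-invariant subspace has dimension $\binom n{\lfloor n/2\rfloor}$.
\end{itemize}

\subsection{The KZ system and its joint spectrum}\label{sec:KZ}
The $K_j$ are symmetric, they commute, and $\partial_iK_j=\partial_jK_i$. Hence both~\eqref{KZ} and the \emph{dual system} $\kappa\partial_j\Phi=-K_j\Phi$ are compatible, and the pairing $\la\Phi,\Psi\ra$ of their solutions is constant. The $K_j$ preserve the \emph{weight spaces}, which consist of the vectors supported on words with a given sum of letters. Each weight contains exactly one sorted word.

Put $F=\Delta^{-2/\kappa}\LZ$, $\psi=\Delta^{-2/\kappa}\Psi$ and $\tilde k=-\nabla\LU-2\nabla\log\Delta$. Then~\eqref{KZ} becomes $\kappa\partial_j\psi=\tilde K_j\psi$, where $\tilde K_j=b\tau_j+4\sum_{\ell\ne j}(P_{j\ell}-1)/(x_j-x_\ell)$. The systems~\eqref{BPZ} and~\eqref{HJ} become
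\begin{align}
\kappa^2\partial_j^2F+4\kappa\sum_{\ell\ne j}\frac{(\partial_j-\partial_\ell)F}{x_j-x_\ell}&=b^2F,\label{Feq}\\
\tilde k_j^2+4\sum_{\ell\ne j}\frac{\tilde k_j-\tilde k_\ell}{x_j-x_\ell}&=b^2.\label{keq}
\end{align}

\begin{lemma}\label{lem:KZ}
Fix $\lambda\ge0$. There is a polynomial map $\omega:\R^n\to V$, independent of $\kappa$, with the following properties.
\begin{itemize}
\item[(a)] If $\Psi$ solves~\eqref{KZ}, then $\LZ=\la\omega,\Psi\ra$ solves~\eqref{BPZ}. Moreover, $\kappa\partial_jF=\la\omega_j,\psi\ra$ for polynomial maps $\omega_j$.
\item[(b)] The joint spectrum of $K_1,\ldots,K_n$ is simple, and it consists of the vectors $-\nabla\LU(x)$ with $\LU$ as in \emph{(F1)}. Every joint eigenvector $v$ satisfies $\la\omega(x),v\ra\ne0$.
\end{itemize}
For $\lambda>0$, we have $\omega=\one$, the constant function, and $\omega_j=b\tau_j$. In this case $\Psi\mapsto\LZ$ is a bijection onto the solutions of~\eqref{BPZ}.
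\end{lemma}
\begin{proof}
The case $\lambda=0$ is Lemma~\ref{lem:zero}. Let $\lambda>0$. We have
\[
\tilde K_j\one=b\tau_j,\qquad\tilde K_j\tau_j=b\one+4\sum_{\ell\ne j}\frac{\tau_\ell-\tau_j}{x_j-x_\ell}.
\]
Pairing these identities with $\psi$ gives~\eqref{Feq}. Pairing them with a joint eigenvector $v$ gives~\eqref{keq} multiplied by $\la\one,v\ra$.

Write $\tau_S=\prod_{i\in S}\tau_i$. For $j\notin S$, the vector $\tilde K_j\tau_S-b\tau_{S\cup\{j\}}$ is a combination of the $\tau_T$ with $|T|=|S|$. By induction on $|S|$, the condition $\la\one,v\ra=0$ forces $v=0$, and $F\equiv0$ forces $\psi\equiv0$. In particular, no joint eigenspace has dimension two or more. Now (F1) and (F3) finish the proof.
\end{proof}

The use of symmetry and cyclicity to obtain a simple spectrum follows Mukhin, Tarasov and Varchenko~\cite{MTV}. We call a joint eigenvalue, as a function of $x$, a \emph{branch}.

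Let $\lambda>0$. On the convex set where all gaps are at least $L$, we have $K_j=b\tau_j+O(1/L)$. Thus the branches can be labelled so that their unit eigenvectors $v_\sigma$ and eigenvalues $k^\sigma$ satisfy
\begin{equation}\label{far}
k^\sigma=b\sigma+O(1/L),\qquad v_\sigma=\pm\delta_\sigma+O(1/L).
\end{equation}
Since $\sum_jK_j=b\sum_j\tau_j$, the vector $v_\sigma$ lies in the weight space of $\sigma$. On the weight space with $\sum_j\sigma_j\in\{0,1\}$, the joint spectrum is simple for all $b\ge0$. Continuity in $b$ therefore labels the branches for $\lambda=0$.

\subsection{Collision of two points}
Fix $j$ and write $P=P_{j,j+1}$. Let $s=(\delta_{+-}-\delta_{-+})/\sqrt2$, placed at the letters $j,j+1$. The map $\hat v\mapsto s\otimes\hat v$ is an isometry from $\hat V$ onto $\ker(P+1)$. The matrices of~\eqref{KZ} in the directions $r$ and $\xi$ are
\begin{equation}\label{Kr}
K_r=\tfrac12(K_{j+1}-K_j)=\frac{4P-2}{r}+B,\qquad K_\xi=K_j+K_{j+1}.
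\end{equation}
The matrices $B$, $K_\xi$ and $K_\ell$, for $\ell\ne j,j+1$, are analytic at the wall. On $\ker(P+1)$ we have $\tau_j+\tau_{j+1}=0$ and $P_{j\ell}+P_{j+1,\ell}=1$. Hence on the wall
\begin{equation}\label{reduce}
K_\xi(s\otimes\hat v)=0,\qquad K_\ell(s\otimes\hat v)=s\otimes\hat K_\ell\hat v.
\end{equation}

\begin{lemma}\label{lem:wallbranch}
For each $\hat\sigma\in\Sigma_{n-2}$ there is exactly one branch whose unit eigenvector extends analytically to the wall with value $\pm s\otimes v_{\hat\sigma}$. We say that this branch is \emph{linked at $j$, with reduction $\hat\sigma$}. For this branch, $\LU-6\log r$ extends analytically to the wall, with value $\LU_{\hat\sigma}$ plus a constant. Every branch that is not linked at $j$ satisfies $\partial_r\LU=-2/r+O(1)$.
\end{lemma}
\begin{proof}
The commuting symmetric family $(rK_r,K_\xi,(K_\ell))$ is analytic up to the wall. On the wall, $rK_r$ has the eigenvalues $-6$ and $2$. By~\eqref{reduce}, the joint eigenvalue $(-6,0,k^{\hat\sigma})$ is simple, with eigenvector $s\otimes v_{\hat\sigma}$. Apply analytic perturbation theory, and note that the wall is convex. The remaining eigenvalues of $rK_r$ are $2+O(r)$.
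\end{proof}

Much more general degenerations of Gaudin eigenvectors are studied in~\cite{Ryb}.

\begin{lemma}\label{lem:wallsol}
Fix $\kappa>0$. The limits below are taken as $r\to0$ and are locally uniform on the wall.
\begin{itemize}
\item[(a)] For each dual solution $\hat\Phi$ there is a unique dual solution $\iota_j\hat\Phi$ with $r^{-6/\kappa}\iota_j\hat\Phi\to s\otimes\hat\Phi(\hat x)$. Two such insertions at disjoint pairs of adjacent points commute.
\item[(b)] For each solution $\Psi$ of~\eqref{KZ} we have $r^{6/\kappa}\Psi\to s\otimes\pi_j\Psi(\hat x)$. Here $\pi_j\Psi$ solves~\eqref{KZ} for $n-2$ points, and $\la\iota_j\hat\Phi,\Psi\ra=\la\hat\Phi,\pi_j\Psi\ra$.
\item[(c)] If $\pi_j\Psi=0$ for all $j$, then $\psi$ extends to an entire function on $\C^n$. Its value $\psi(0)$ is invariant under permutations and determines $\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By~\eqref{Kr}, the dual equation in $r$ has a regular singularity with exponents $6/\kappa$ and $-2/\kappa$. Its solutions that are $O(r^{6/\kappa})$ are the Frobenius series $r^{6/\kappa}\mathsf F(x)(s\otimes\phi)$. Here the matrix $\mathsf F$ is built from $B$, is analytic wherever $B$ is near $r=0$, and equals the identity at $r=0$. Take $\phi=\hat\Phi(\hat x)$ and call the result $\Phi$. By compatibility, $(\kappa\partial_\ell+K_\ell)\Phi$ and $(\kappa\partial_\xi+K_\xi)\Phi$ solve the equation in $r$. They are $o(r^{6/\kappa})$ by~\eqref{reduce}, so they vanish. This defines $\iota_j$. By dimension, its range consists of all dual solutions that are $O(r^{6/\kappa})$ on one $r$-line.

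Let $r'$ be the gap of a disjoint pair, at position $i$. The matrix $B$ has no pole at $r'=0$. So near $r=r'=0$, the solution $\iota_j\iota_i\Phi_0$ is $(rr')^{6/\kappa}$ times an analytic function, whose value at $r=r'=0$ is $s\otimes s\otimes\Phi_0$. It therefore lies in the range of $\iota_i$, and its preimage is $\iota_j\Phi_0$.

(b) The function $Y=r^{6/\kappa}\Psi$ satisfies $\kappa\partial_rY=(4(P+1)/r+B)Y$. Since $P+1\ge0$, it is bounded as $r\downarrow0$. Its component in $\ker(P+1)$ then has a bounded derivative and converges. The other component satisfies $\kappa\partial_rY_+=8Y_+/r+O(1)$, so it tends to zero. Passing to the limit in the constant $\la\iota_j\hat\Phi,\Psi\ra$, for all $\hat\Phi$, gives the remaining claims.

(c) The map $\pi_j$ is onto, since $\iota_j$ is injective. By dimension, its kernel consists of the Frobenius solutions with exponent $2/\kappa$. So $\psi$ is holomorphic across the $j$-th wall. By uniqueness of these solutions, exchanging $x_j$ and $x_{j+1}$ near the wall acts on $\psi$ by $P$. Half-turns around the walls generate the braid group. Hence $\psi$ continues to a single-valued, permutation-equivariant function on the complement of the diagonals in $\C^n$. It extends across some point of each diagonal, so it is entire by Hartogs' theorem.

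Along a ray $ty$, we have
\begin{equation}\label{ray}
\kappa t\partial_t\psi=\Big(tb\sum_jy_j\tau_j+4\sum_{i<\ell}(P_{i\ell}-1)\Big)\psi.
\end{equation}
Since $\sum(P_{i\ell}-1)\le0$, the Taylor coefficients of $\psi$ are determined recursively by $\psi(0)$.
\end{proof}

Lemma~\ref{lem:KZ}(a) and Lemma~\ref{lem:wallsol}(b) give the flux of $F$ through the wall:
\begin{equation}\label{flux}
\kappa\Delta^{8/\kappa}(\partial_{j+1}-\partial_j)F\longrightarrow-\gamma\,(\Delta/r)^{6/\kappa}\,\la\hat\omega,\pi_j\Psi\ra.
\end{equation}
For $\lambda>0$ this holds with $\gamma=2\sqrt2\,b$. For $\lambda=0$, the space $V$ is an orthogonal sum of invariant subspaces $V^{(N)}$, and~\eqref{flux} holds on each of them with a constant $\gamma$ that is positive when $\kappa<8$; see Lemma~\ref{lem:zero}. By a \emph{sector} we mean a weight space if $\lambda>0$, and one of the $V^{(N)}$ if $\lambda=0$.

\section{Dominant paths}\label{sec:paths}
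\subsection{Proof of Proposition~\ref{prop:link}}
\begin{lemma}\label{lem:pick}
Let $\lambda>0$. Every branch that is linked at $j$ satisfies~\eqref{link}.
\end{lemma}
\begin{proof}
\emph{Step 1: normalization of $f$.} Let $f$ and $G$ be as in (F2). Let $\mathsf s^1,\mathsf s^2,\mathsf s^3$ be the Pauli matrices, with $\mathsf s^3_\ell=\tau_\ell$. Using $\sum_a\mathsf s^a_\ell\mathsf s^a_m=2P_{\ell m}-1$ for $\ell\ne m$, we find
\[
\frac12\sum_{a=1}^3\Big(b\,\delta_{a3}+2\sum_\ell\frac{\mathsf s^a_\ell}{z-x_\ell}\Big)^2=\lambda+\sum_\ell\left(\frac6{(z-x_\ell)^2}+\frac{2K_\ell}{z-x_\ell}\right).
\]
Thus $G\ge0$ on $\R$, and $y^2$ is convex on $(x_j,x_{j+1})$ for each real solution of $y''=Gy/8$.

It follows that $f$ is injective on $[x_j,x_{j+1}]$. Indeed, suppose that $f$ takes a value $c$ twice there. Then the solution $(f-c)/\sqrt{f'}$, or $1/\sqrt{f'}$ if $c=\infty$, vanishes twice. It is real up to a constant factor, so convexity makes it vanish identically, which is absurd.

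After composing with a real M\"obius map, we may thus assume $f(x_j)=0$, $f(\xi)=1$ and $f(x_{j+1})=\infty$. The normalized $f$ depends continuously on $x$. All its critical and asymptotic values lie in $\R\cup\{\infty\}$, because the only asymptotic values of $\ee^{bz/2}R(z)$ are $0$ and $\infty$. So $f$ is an unbranched covering over each open half-plane.

We also need the limit of $f$ at a point of the wall, in the variable $t=(z-x_j)/r$. By Lemma~\ref{lem:wallbranch}, $rk_j\to6$ and $rk_{j+1}\to-6$, while the other $k_\ell$ stay bounded. So $r^2G\to6t^{-2}(1-t)^{-2}$ locally uniformly off $\{0,1\}$. For any solution $y$ of $y''=Gy/8$, the product $\sqrt{t(1-t)}\,y$ is holomorphic in any given disc once $r$ is small. Fix initial data at $t=1/2$. By the maximum principle, these products converge locally uniformly on $\C$ to combinations of $t^2$ and $(1-t)^2$. Hence $f\to t^2/(1-t)^2$.

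\emph{Step 2: the inverse of $\sqrt f$ preserves $\HH$.} The function $\sqrt f$ maps a neighborhood of $[x_j,x_{j+1}]$ conformally onto a neighborhood of $[0,\infty]$ in the sphere. Let $h$ be its inverse, so that $f(h(\zeta))=\zeta^2$. Call $x$ \emph{good} if $h$ continues from the upper side of $[0,\infty]$ to a holomorphic map $\HH\to\HH$. The good set is closed in $\LX_n$ by Montel's theorem.

We claim that $x$ is good as soon as the germ of $h$ at $0$ continues along the positive imaginary axis with values in $\HH$. Indeed, $\zeta^2$ maps each of the two open quadrants of $\HH$ onto a half-plane, so $h$ continues to both by the covering property. Its values there are never real, because $f$ is real on $\R$. They therefore stay in $\HH$.

Now let $x$ be good. The image of $i[0,\infty]$ under $h$ is a compact arc from $x_j$ to $x_{j+1}$. Its interior lies in $\HH$, where $f$ has no critical point. Near its endpoints, $\sqrt f$ is a real local coordinate on the sphere. By the inverse function theorem, this arc persists for nearby configurations, with its interior in $\HH$. So the good set is open. The same argument applied to the limit $t^2/(1-t)^2$, for which $h(\zeta)=\zeta/(1+\zeta)$, shows that the good set is nonempty. Hence every $x\in\LX_n$ is good.

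\emph{Step 3: the inequality.} Put $M(z)=(z-x_j)/(x_{j+1}-z)$. The function $H=M\circ h$ maps $\HH$ to $\HH$, and it is analytic and real on $[0,\infty)$, with $H(0)=0$. Its Nevanlinna measure $\mu$ is thus supported in $(-\infty,0)$, and $H''(0)=2\int t^{-3}\,d\mu(t)\le0$. Therefore
\[
\sqrt{f(z)}=H^{-1}(M(z))=c_0(z-x_j)\big(1+c_1(z-x_j)+\cdots\big)\qquad\text{with }c_1\ge1/r.
\]
The residue of $S_f$ at $x_j$ equals $-3c_1$ by this expansion, and equals $-k_j/2$ by (F2). So $k_j=6c_1\ge6/r$. The bound for $k_{j+1}$ follows by the reflection $z\mapsto-z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
Let $\lambda>0$. If the branch $\sigma$ is linked at $j$, then $j$ is a descent of $\sigma$, by~\eqref{link} and~\eqref{far}. There are $2^{n-2}$ branches linked at $j$, and $2^{n-2}$ words with a descent at $j$. So the converse holds as well.

Consider the convex region where all gaps other than $r$ are large. There $k_\ell^\sigma$ is close to $\pm b$ for $\ell\ne j,j+1$, uniformly in $r$. Its sign is therefore constant in this region, which shows that the reduction of the branch $\sigma$ is $\hat\sigma$.

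The perturbation argument of Lemma~\ref{lem:wallbranch} is jointly continuous in $b\ge0$ on the weight space $\sum_j\sigma_j\in\{0,1\}$. So these conclusions and~\eqref{link} pass to $\lambda=0$. Lemma~\ref{lem:wallbranch} gives the remaining statements.
\end{proof}

\subsection{Where dominant paths end}
\begin{lemma}\label{lem:flow}
Let $j$ be a descent of $\sigma$. Every integral curve of $W_j^\sigma$ converges in finite time to a point of the $j$-th wall.
\end{lemma}
\begin{proof}
By~\eqref{link}, $\dot r=2/r-k_j^\sigma\le-4/r$, so the lifetime is finite. For $\ell>j$ we have $0<\dot x_\ell\le2/r\le-\dot r/2$, so $x_\ell$ converges. The coordinate $x_j$ increases and stays below $x_{j+1}$. For $\ell<j$ the distance $x_j-x_\ell$ increases, so $\dot x_\ell$ is bounded. Thus the curve converges in $\R^n$.

For $\ell\ne j-1,j$ we have
\[
\frac{d}{dt}\log(x_{\ell+1}-x_\ell)=-\frac2{(x_\ell-x_j)(x_{\ell+1}-x_j)}.
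\]
So the gaps to the left of $x_j$ stay bounded below. For $q=x_{j+2}-x_{j+1}$ we obtain $\frac d{dt}\log q\ge\dot r/(2(r+q))$. This first gives $q\ge c\sqrt r$. It then gives $\frac d{dt}\log q\ge\dot r/(2c\sqrt r)$, which is integrable. Hence $q$ stays bounded below, and so do the gaps further to the right. Since the lifetime is finite, $r\to0$.
\end{proof}

\begin{lemma}\label{lem:sorted}
Let $\sigma$ be sorted.
\begin{itemize}
\item[(a)] We may take $v_\sigma$ positive on its weight, and it is a top eigenvector of $K_{w_0}$ on that weight space. For $\lambda=0$ it is constant.
\item[(b)] Any two points of $\LX_n$ can be joined to a common endpoint by strictly $\sigma$-dominant paths.
\item[(c)] There is a path in $\LX_n$ along which $\LU_{\sigma'}-\LU_\sigma\to+\infty$ for all $\sigma'\ne\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
On a weight space, $K_{w_0}$ is irreducible and has nonnegative off-diagonal entries. By the Perron--Frobenius theorem, its top eigenvalue is simple and has a positive eigenvector. This eigenvector defines a branch. For $\lambda>0$, \eqref{far} shows that its label maximizes $w_0\cdot\sigma'$ within the weight, so its label is $\sigma$. For $\lambda=0$, the label persists by continuity, and the constant vector is a positive eigenvector. This proves (a).

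Let $\lambda>0$, and follow the field $\sum_jW_j^\sigma=\tilde k+4\nabla\log\Delta$. It is strictly dominant by~\eqref{dominant}. By (a), $\tilde k_j=b\la\tau_j,v_\sigma\ra/\la\one,v_\sigma\ra$ lies in $[-b,b]$. Summing~\eqref{keq} over $j$ gives $8\tilde k\cdot\nabla\log\Delta=nb^2-|\tilde k|^2\ge0$. Therefore
\[
\frac d{dt}\log\Delta\ge4|\nabla\log\Delta|^2=8\sum_{i<\ell}(x_\ell-x_i)^{-2},\qquad\frac d{dt}|x|^2\le C(1+|x|).
\]
So the flow exists for all time, and $\log\Delta\le C\log(2+t)$. By the first inequality, the smallest gap is unbounded.

Put $w^*=\sigma+\epsilon w_0$ with $0<\epsilon<1/n$. Then $w^*\in\LX_n$ and $\sigma_jw_j^*>0$ for all $j$. By~\eqref{far}, all directions near $w^*$ are strictly $\sigma$-dominant, uniformly on the region where all gaps exceed some $L$. Two points $x,y$ of that region are thus joined to $x+Tw^*$ by strictly dominant segments when $T$ is large. This proves (b), and the ray $x+tw^*$ proves (c).

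Let $\lambda=0$. Then the branches are homogeneous of degree $-1$. By Lemma~\ref{lem:zero}, $x\cdot(k^\sigma-k^{\sigma'})$ is a positive constant for each $\sigma'\ne\sigma$. Dilation proves (c). For large $T$, the paths $\ee^{Tt}x$ and $\ee^{Tt}((1-t)y+tx)$, with $t\in[0,1]$, prove (b).
\end{proof}

\section{Positive solutions}\label{sec:positive}
\subsection{Proof of Proposition~\ref{prop:bounds}}
If $\Phi$ is a dual solution, then $E=\ee^{-\LU_\sigma/\kappa}\Phi$ satisfies
\begin{equation}\label{Eeq}
\kappa\partial_wE=(w\cdot k^\sigma-K_w)E.
\end{equation}
When $w$ is $\sigma$-dominant, the matrix on the right is positive semidefinite. So $|E|$ is nondecreasing along $\sigma$-dominant paths.

\begin{lemma}\label{lem:local}
Suppose that $E$ solves~\eqref{Eeq} and $|E|\le1$ on $\LX_n$. Then $E=c\,v_\sigma+O(\kappa)$ in $C^\infty_{\rm loc}$, where $c=\la v_\sigma,E\ra(x^0)$. The implied constants do not depend on $E$.
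\end{lemma}
\begin{proof}
The components $E^{\sigma'}=\la v_{\sigma'},E\ra$ satisfy
\begin{equation}\label{comp}
\kappa\partial_wE^{\sigma'}=w\cdot(k^\sigma-k^{\sigma'})E^{\sigma'}+\kappa\la\partial_wv_{\sigma'},E\ra.
\end{equation}
Let $\sigma'\ne\sigma$. Near any given point we can choose $w$ so that $w\cdot(k^\sigma-k^{\sigma'})\le-1$. Integrating along a short segment in the direction $w$ gives $E^{\sigma'}=O(\kappa)$.

Suppose that, for all $\sigma'\ne\sigma$, the derivatives of $E^{\sigma'}$ up to order $q$ are $O(\kappa)$. Since $\partial_wv_\sigma\perp v_\sigma$, equation~\eqref{comp} shows that the derivatives of $E^\sigma$ of orders $1,\ldots,q+1$ are $O(\kappa)$. It also shows that the derivatives of $E^{\sigma'}$ of order $q+1$ are bounded. Differentiate~\eqref{comp} $q+1$ times. This gives an equation with the same leading coefficient and a source term $O(\kappa)$, and the same integration completes the induction on $q$.
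\end{proof}

\begin{lemma}\label{lem:dual}
For every $\kappa>0$ there is a basis $(\Phi_\sigma)$ of dual solutions with the following properties.
\begin{itemize}
\item[(a)] Each $\Phi_\sigma$ takes values in the sector of $v_\sigma$. For every descent $j$ of $\sigma$ we have $\Phi_\sigma=\iota_j\Phi_{\hat\sigma}$. If $\sigma$ is sorted, the entries of $\Phi_\sigma$ are nonnegative.
\item[(b)] Choose the constants in $\LU_\sigma$ and the signs of $v_\sigma$ suitably, independently of $\kappa$. Then $E_\sigma=\ee^{-\LU_\sigma/\kappa}\Phi_\sigma$ satisfies $|E_\sigma|\le1$ on $\LX_n$. Moreover, $E_\sigma=c_\sigma(\kappa)v_\sigma+O(\kappa)$ in $C^\infty_{\rm loc}$, with $c_\sigma(\kappa)\to1$ as $\kappa\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Sorted words.} If $\lambda=0$, take $\LU_\sigma=-2\log\Delta$ and $E_\sigma=v_\sigma$.

Let $\lambda>0$, and work in the weight space of $\sigma$. Consider the ray $x+tw_0$. By Lemma~\ref{lem:sorted}(a), the propagator $\mathcal T_x(t,T)$ of~\eqref{Eeq} from time $T$ back to time $t\le T$ is a contraction with nonnegative entries. Along the ray, $\dot K_{w_0}=O(t^{-2})$, and the top eigenvalue of $K_{w_0}$ stays isolated by~\eqref{far}. Hence $\dot v_\sigma=O(t^{-2})$.

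Take $x=x^0$. Since $\partial_T(\mathcal T_{x^0}(t,T)v_\sigma(T))=\mathcal T_{x^0}(t,T)\dot v_\sigma(T)$, the vector $\mathcal T_{x^0}(t,T)v_\sigma(T)$ converges as $T\to\infty$. The limit defines a solution $E_\sigma$ of~\eqref{Eeq} with
\begin{equation}\label{sortedest}
|E_\sigma-v_\sigma|\le C/t\qquad\text{at }x^0+tw_0,\quad t\ge1,\quad\text{uniformly in }\kappa.
\end{equation}
Fix $\kappa$ and another point $x$. As $T\to\infty$, the propagator from $x^0+Tw_0$ to $x+Tw_0$ tends to a diagonal matrix that fixes $\delta_\sigma$. So $E_\sigma(x+Tw_0)\to\delta_\sigma$, and $E_\sigma(x)=\lim_T\mathcal T_x(0,T)\delta_\sigma$. This vector has nonnegative entries and norm at most one. Lemma~\ref{lem:local} and~\eqref{sortedest} now give (b).

\emph{Words with a descent.} Put $\Phi_\sigma=\iota_j\Phi_{\hat\sigma}$. By induction and Lemma~\ref{lem:wallsol}(a), this does not depend on the descent $j$. It lies in the sector that contains $s\otimes v_{\hat\sigma}$, which is the sector of $v_\sigma$.

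Fix one descent $j$. Normalize so that $\LU_\sigma-6\log r=\LU_{\hat\sigma}$ and $v_\sigma=s\otimes v_{\hat\sigma}$ on the $j$-th wall. Then $E_\sigma$ extends continuously to this wall, with value $s\otimes E_{\hat\sigma}$. By~\eqref{dominant} and Lemma~\ref{lem:flow}, every point is joined to the wall by a $\sigma$-dominant path. Hence $|E_\sigma|\le\sup|E_{\hat\sigma}|\le1$, and Lemma~\ref{lem:local} applies.

By~\eqref{comp}, $|\partial_r\la v_\sigma,E_\sigma\ra|\le|\partial_rv_\sigma|$, which is bounded up to the wall. Fix a point $(\xi,\hat x)$ of the wall. For each small $r>0$ we obtain
\[
\limsup_{\kappa\to0}|c_\sigma(\kappa)-1|\le Cr+\limsup_{\kappa\to0}|\la v_{\hat\sigma},E_{\hat\sigma}\ra(\hat x)-1|=Cr.
\]
Thus $c_\sigma(\kappa)\to1$.

\emph{The basis property.} Suppose that a nonzero solution $\Psi$ of~\eqref{KZ} is orthogonal to all $\Phi_\sigma$. We may assume that it lies in one weight space. By induction and Lemma~\ref{lem:wallsol}(b), $\pi_j\Psi=0$ for all $j$. By Lemma~\ref{lem:wallsol}(c), $\psi(0)$ is a nonzero constant on that weight. So near the origin all entries of $\Psi$ on that weight are nonzero and of one sign. Then $\la\Phi_\sigma,\Psi\ra\ne0$ for the sorted word $\sigma$ of that weight, a contradiction.
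\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Let $(\Psi_\sigma)$ be the basis dual to $(\Phi_\sigma)$. Let $\mathsf E$ be the matrix with columns $E_\sigma$. The vectors $\ee^{\LU_\sigma/\kappa}\Psi_\sigma$ are the rows of $\mathsf E^{-1}$. The determinant of $\mathsf E$ is constant on $\LX_n$, because
\[
\kappa\partial_w\log|\det\mathsf E|=\sum_\sigma w\cdot k^\sigma-\operatorname{tr}K_w=0.
\]
The columns of $\mathsf E$ have norm at most one. This gives the lower bound in~\eqref{twosided}. By Cramer's rule and Hadamard's inequality, it also gives the upper bound with $D(\kappa)=|\det\mathsf E|^{-1}$. Lemma~\ref{lem:dual}(b) shows that $D(\kappa)\to1$.
\end{proof}

From now on, $\LZ_\sigma:=\la\omega,\Psi_\sigma\ra$ and $F_\sigma:=\Delta^{-2/\kappa}\LZ_\sigma$. By duality, $\Psi_\sigma$ lies in the sector of $v_\sigma$, and
\begin{equation}\label{cascade}
\pi_j\Psi_\sigma=\Psi_{\hat\sigma}\quad\text{if $j$ is a descent of $\sigma$},\qquad\pi_j\Psi_\sigma=0\quad\text{otherwise}.
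\end{equation}

\subsection{Proof of Theorem~\ref{thm:cone}}
Put $\beta=8/\kappa$, $m=b\sqrt n/\kappa$ and $d=n+\beta\binom n2$. Summing~\eqref{Feq} over $j$ gives
\begin{equation}\label{div}
\operatorname{div}(\Delta^\beta\nabla F)=m^2\Delta^\beta F.
\end{equation}
We also have $K_{w_0}+6\partial_{w_0}\log\Delta\ge-C$ on $\LX_n$, because $P_{i\ell}+1\ge0$. So every solution of~\eqref{KZ} satisfies
\begin{equation}\label{shift}
(\Delta^{6/\kappa}|\Psi|)(x)\le\ee^{CL/\kappa}\,(\Delta^{6/\kappa}|\Psi|)(x+Lw_0),\qquad L>0.
\end{equation}
By Lemma~\ref{lem:KZ}(a), both $\Delta^\beta F$ and $\Delta^\beta\nabla F$ are therefore bounded on bounded subsets of $\LX_n$. Thanks to this bound, the following form of Kato's inequality needs no analysis at the corners of the chamber.

\begin{lemma}\label{lem:kato}
Let $F$ come from a solution of~\eqref{KZ}, and suppose that the limit in~\eqref{flux} is nonpositive on every wall. Let $\phi(t)=\max(-t,0)$ or $\phi(t)=-t$. Define
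\[
g(\rho)=\rho^{1-d}\int_{\LX_n\cap\{|x|=\rho\}}\phi(F)\Delta^\beta,\qquad Y(\rho)=\int_{\LX_n\cap\{|x|<\rho\}}\phi(F)\Delta^\beta.
\]
Then $g$ is locally Lipschitz on $(0,\infty)$, and $\rho^{d-1}g'\ge m^2Y$ almost everywhere.
\end{lemma}
\begin{proof}
First let $\phi$ be smooth and convex with $-1\le\phi'\le0$. By~\eqref{div},
\[
\operatorname{div}(\phi'(F)\Delta^\beta\nabla F)\ge m^2F\phi'(F)\Delta^\beta.
\]
Integrate this over the set where $|x|<\rho$ and all gaps exceed $\epsilon$. On the face $x_{j+1}-x_j=\epsilon$, the outward flux density is
\[
-2^{-1/2}\phi'(F)\Delta^\beta(\partial_{j+1}-\partial_j)F.
\]
It is bounded, and its upper limit is nonpositive at each point of the wall. Letting $\epsilon\to0$ and using Fatou's lemma, we obtain
\[
\rho^{d-1}g'(\rho)\ge m^2\int_{\LX_n\cap\{|x|<\rho\}}F\phi'(F)\Delta^\beta.
\]
The two functions in the statement satisfy $t\phi'(t)=\phi(t)$, and the claim for them follows by approximation.
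\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We argue by induction on $n$.

\emph{Step 1: positivity for sorted $\sigma$.} For $\lambda=0$, the function $F_\sigma$ is a positive constant. Let $\lambda>0$. By~\eqref{cascade} and Lemma~\ref{lem:wallsol}(c), $\psi_\sigma(0)$ is a nonzero constant on the weight of $\sigma$. It is positive, since $\la\Phi_\sigma,\Psi_\sigma\ra=1$ and $\Phi_\sigma$ has nonnegative entries. The matrix in~\eqref{ray} has nonnegative off-diagonal entries, so $\Psi_\sigma$ has nonnegative entries throughout $\LX_n$. Hence
\begin{equation}\label{sortedlower}
\LZ_\sigma\ge|\Psi_\sigma|\ge\ee^{-\LU_\sigma/\kappa}.
\end{equation}

\emph{Step 2: positivity for $\sigma$ with a descent.} By~\eqref{flux}, \eqref{cascade} and induction, Lemma~\ref{lem:kato} applies to $F_\sigma$. Take $\phi(t)=\max(-t,0)$. We claim that $g\equiv0$.

If $\lambda=0$, then $F_\sigma$ is homogeneous of negative degree, by Lemma~\ref{lem:zero}. Since $g$ is nonnegative and nondecreasing, it vanishes.

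If $\lambda>0$, then $Y'=\rho^{d-1}g\ge0$ and $Y''\ge\rho^{d-1}g'\ge m^2Y$. So either $Y\equiv0$, or $Y\ge c\,\ee^{m\rho}$ for large $\rho$. On the other hand, $\sigma\cdot x\le\sqrt{n-2}\,|x|$ on $\LX_n$, because the two letters of a descent contribute $x_j-x_{j+1}<0$. Integrating~\eqref{far} from $Lw_0$ to $x+Lw_0$ gives
\[
-\LU_\sigma(x+Lw_0)\le(b\sqrt{n-2}+C/L)|x|+C_L.
\]
Take $L$ large. Then~\eqref{shift} and~\eqref{twosided} give $Y=O(\ee^{m'\rho})$ for some $m'<m$. Hence $Y\equiv0$.

In both cases $F_\sigma\ge0$. Its flux through the wall of a descent is nonzero, so $F_\sigma\not\equiv0$. The strong maximum principle for~\eqref{div} gives $F_\sigma>0$.

\emph{Step 3: if $\LZ=\sum_\sigma a_\sigma\LZ_\sigma\ge0$, then all $a_\sigma\ge0$.} Suppose that the flux of $F$ were positive at some point of a wall. Then $\partial_rF\ge cr^{-\beta}$ near that point, and $F\to-\infty$ because $\beta\ge1$. So the flux is nonpositive. By~\eqref{flux} and~\eqref{cascade}, this says that $\sum_\sigma\gamma_\sigma a_\sigma\LZ_{\hat\sigma}\ge0$, where the sum runs over the words with a descent at $j$ and each $\gamma_\sigma$ is positive. By induction, $a_\sigma\ge0$ for all words that are not sorted.

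Let $\sigma$ be sorted. If $\lambda>0$, then $\LZ/\LZ_\sigma\to a_\sigma$ along the path of Lemma~\ref{lem:sorted}(c), by~\eqref{twosided} and~\eqref{sortedlower}. If $\lambda=0$, the same limit holds under dilation, by homogeneity. So $a_\sigma\ge0$.

\emph{Step 4: conclusion.} Step~3, applied to the coefficients $\pm a_\sigma$ of a vanishing combination, shows that the $\LZ_\sigma$ are linearly independent. For $\lambda>0$ they span the solution space, by (F3). For $\lambda=0$ they span the translation-invariant solutions, again by (F3). By Lemma~\ref{lem:transl}, these include all nonnegative solutions.
\end{proof}

\begin{remark}
For $\kappa<8$, integrating~\eqref{flux} shows that $r^{6/\kappa-1}\LZ_\sigma$ tends to a positive multiple of $\LZ_{\hat\sigma}$ at the wall of a descent, and to zero at the other walls. These are the asymptotics that define pure partition functions~\cite{FLPW}.

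When $\lambda>0$, the restriction on $\kappa$ entered only through $\beta\ge1$ in Step~3. So the $\LZ_\sigma$ form a positive basis for every $\kappa>0$, and they generate the nonnegative solutions for $\kappa\le8$. This range is sharp. Indeed, for $\kappa>8$ and $n=2$, there is a positive solution $F(r)\sim r^{1-8/\kappa}$ of~\eqref{Feq}, and its flux is positive. We do not describe the cone for $\kappa>8$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:limit}}
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Inverting the matrix $\mathsf E$ and using Lemma~\ref{lem:dual}(b), we obtain
\[
c_\sigma(\kappa)\,\ee^{\LU_\sigma/\kappa}\LZ_\sigma=\la\omega,v_\sigma\ra+O(\kappa)\qquad\text{in }C^\infty_{\rm loc}.
\]
The function $\la\omega,v_\sigma\ra$ has no zero by Lemma~\ref{lem:KZ}(b), and it is positive because $\LZ_\sigma>0$. Dividing by the value at $x^0$ proves~\eqref{WKB}, with $A_\sigma$ proportional to $\la\omega,v_\sigma\ra$.

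Let $\lambda>0$. Fix $x$ and put $J(u)=\det(\partial\Ham_i/\partial u_\ell)(x;\frac12(u-k^\sigma))$. This polynomial is multilinear in $u$, and the coefficient of $u_1\cdots u_n$ is $2^{-n}$. Let $\sigma'\ne\sigma$. Since the $\Ham_i$ are quadratic in $u$, their Jacobian at the midpoint of $-k^\sigma$ and $-k^{\sigma'}$ annihilates $k^\sigma-k^{\sigma'}$. So $J(-k^{\sigma'})=0$, and
\[
J(-K_1,\ldots,-K_n)\one=J(-k^\sigma)\la\one,v_\sigma\ra v_\sigma.
\]
Pair this identity with $\tau_1\cdots\tau_n$, which is constant and equal to $\pm1$ on each weight. By the triangularity in the proof of Lemma~\ref{lem:KZ}, the left side gives $(-b)^n$. Hence $|J(-k^\sigma)|\la\one,v_\sigma\ra^2=b^n$, which is the formula for $A_\sigma$.

The estimate~\eqref{tropical} follows from~\eqref{WKB}, since a sum of $\#\Sigma_n$ nonnegative terms is comparable to its largest term. The choice $a_\sigma=\ee^{-c_\sigma/\kappa}$ realizes every function~\eqref{min} as a limit. Conversely, given a limit, pass to a subsequence along which each $-\kappa\log a_\sigma$ converges in $[-\infty,+\infty]$. Then~\eqref{tropical} shows that the limit has the form~\eqref{min}. Theorem~\ref{thm:visc} identifies these functions with the viscosity solutions.
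\end{proof}

\section{Viscosity solutions}\label{sec:visc}
We recall the energy identity of~\cite{CW}:
\begin{equation}\label{energy}
\sum_j\Ham_j(x;u)=\frac12|u-2\nabla\log\Delta|^2-\sum_{i<\ell}\frac{16}{(x_\ell-x_i)^2}.
\end{equation}
A viscosity solution of~\eqref{HJ} is also a viscosity solution of $\sum_j\Ham_j=n\lambda$. Viscosity solutions of a stationary equation with a smooth Hamiltonian that is uniformly convex in $u$ are locally semiconcave, with linear modulus~\cite{CS,Rif}. For $\lambda\ge0$, (F1) thus shows that every viscosity solution belongs to the class
\[
\mathcal W_n:=\big\{\LU\text{ locally semiconcave on }\LX_n:\ \nabla\LU(x)\in\{\nabla\LU_\sigma(x):\sigma\in\Sigma_n\}\text{ for a.e. }x\big\}.
\]
We use standard facts on semiconcave functions from~\cite[Chapter~3]{CS}. The set-valued map $D^+\LU$ has a closed graph. The set $D^+\LU(x)$ is the convex hull of the limits of gradients at nearby points. The one-sided derivative of $\LU$ in the direction $w$ is $\min\{p\cdot w:p\in D^+\LU(x)\}$. In particular, for $\LU\in\mathcal W_n$, each $D^+\LU(x)$ is the convex hull of some of the $\nabla\LU_\sigma(x)$. Define the closed set
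\[
\Gamma_\sigma:=\{x\in\LX_n:\nabla\LU_\sigma(x)\in D^+\LU(x)\}.
\]

\begin{lemma}\label{lem:mono}
Let $\LU\in\mathcal W_n$. The function $\LU-\LU_\sigma$ is nondecreasing along $\sigma$-dominant paths. A path that starts in $\Gamma_\sigma$, and is either strictly $\sigma$-dominant or an integral curve of $W_j^\sigma$, stays in $\Gamma_\sigma$. Along such a path, $\LU-\LU_\sigma$ is constant.
\end{lemma}
\begin{proof}
The right derivative of $\LU-\LU_\sigma$ along a path is a minimum of some of the numbers $\dot x\cdot(k^\sigma-k^{\sigma'})$. This proves the first claim.

On a compact smooth piece of a strictly dominant path, this derivative is zero at points of $\Gamma_\sigma$, and is at least some $c>0$ at all other points. The right derivative of a semiconcave function of one variable is right-continuous and has no upward jump. So it remains zero.

For $W_j^\sigma$, apply this to the strictly dominant field $W_j^\sigma+\epsilon\sum_\ell W_\ell^\sigma$, and let $\epsilon\to0$ on compact time intervals.
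\end{proof}

\begin{lemma}\label{lem:max}
Let $\LU\in\mathcal W_n$. Every point of $\Gamma_\sigma$ is a global maximum point of $\LU-\LU_\sigma$.
\end{lemma}
\begin{proof}
Let $x\in\Gamma_\sigma$ and $y\in\LX_n$. If $\sigma$ is sorted, let $z$ be the common endpoint from Lemma~\ref{lem:sorted}(b). Lemma~\ref{lem:mono} gives $(\LU-\LU_\sigma)(y)\le(\LU-\LU_\sigma)(z)=(\LU-\LU_\sigma)(x)$.

Otherwise, fix a descent $j$ and argue by induction. Write $z=(\xi,\hat x)$ and $Q_r(z)=\LU(r,z)-6\log r$. We first show that $Q_r$ converges as $r\to0$ to an element of $\mathcal W_{n-2}$. All estimates are local in $z$.

\emph{Uniform bounds.} Let $w$ be parallel to the wall. Then $K_w$ is analytic at the wall. So for every branch, both
\[
\partial_w\LU_{\sigma'}=-\la v_{\sigma'},K_wv_{\sigma'}\ra\qquad\text{and}\qquad\partial_w^2\LU_{\sigma'}=-\la v_{\sigma'},(\partial_wK_w)v_{\sigma'}\ra
\]
are bounded near the wall. The distributional Hessian of $\LU$ has a nonpositive singular part. By Alexandrov's theorem, its absolutely continuous part equals the Hessian of $\LU_{\sigma'}$ almost everywhere on $\{\nabla\LU=\nabla\LU_{\sigma'}\}$. Hence the $Q_r$ are Lipschitz and semiconcave in $z$, uniformly as $r\to0$.

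\emph{Convergence.} Let $\mathcal B$ be the set where $\nabla\LU=\nabla\LU_{\sigma'}$ for some $\sigma'$ with no descent at $j$. By Proposition~\ref{prop:link}, almost everywhere,
\begin{equation}\label{dQ}
\partial_rQ=-\frac8r\,\one_{\mathcal B}+O(1).
\end{equation}
So $Q_r$ has a limit $Q_0$ with values in $(-\infty,+\infty]$. By Lemmas~\ref{lem:flow} and~\ref{lem:mono}, $Q$ is bounded along the $W_j^\sigma$-curve from $x$, and this curve ends at a point $z^*$ of the wall. The uniform Lipschitz bound and the connectedness of the wall now show that $Q_0$ is finite everywhere. The convergence is locally uniform.

\emph{The limit.} Integrate~\eqref{dQ} over $r\in(0,r_0)$ and over $z$ in a small ball. This gives $\int_0^{r_0}|\mathcal B_r|\,dr/r<\infty$, where $|\mathcal B_r|$ is the measure of the slice of $\mathcal B$ over that ball. So there is a sequence $r\to0$ along which $|\mathcal B_r|\to0$ and $\nabla\LU$ is one of the $\nabla\LU_{\sigma'}$ almost everywhere on the slice. Uniform semiconcavity gives $\nabla_zQ_r\to\nabla Q_0$ almost everywhere. By Proposition~\ref{prop:link}, $\nabla Q_0$ is therefore almost everywhere of the form $(0,\nabla\LU_{\hat\sigma'})$. Thus $Q_0(z)=\hat\LU(\hat x)$ with $\hat\LU\in\mathcal W_{n-2}$.

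The curve from $x$ stays in $\Gamma_\sigma$. By uniform semiconcavity, the supergradient inequality passes to the limit, so $\nabla\LU_{\hat\sigma}(\hat x^*)\in D^+\hat\LU(\hat x^*)$. By induction, $\hat x^*$ maximizes $\hat\LU-\LU_{\hat\sigma}$. Let $\hat y^*$ correspond to the endpoint of the $W_j^\sigma$-curve from $y$. Normalize $\LU_{\hat\sigma}$ to be the value of $\LU_\sigma-6\log r$ on the wall. Then Lemma~\ref{lem:mono} gives
\[
(\LU-\LU_\sigma)(y)\le(\hat\LU-\LU_{\hat\sigma})(\hat y^*)\le(\hat\LU-\LU_{\hat\sigma})(\hat x^*)=(\LU-\LU_\sigma)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visc}]
Let $\lambda<0$. A continuous function has a nonempty superdifferential on a dense set. At such a point with large gaps, \eqref{energy} contradicts $\sum_j\Ham_j\le n\lambda$.

Let $\lambda\ge0$. For a function of the form~\eqref{min}, each supergradient is a convex combination of the $\nabla\LU_\sigma$, and each subgradient is one of them. Since every $\Ham_j$ is convex in $u$, this function is a viscosity solution.

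Conversely, let $\LU$ be a viscosity solution, and put $c_\sigma=\sup(\LU-\LU_\sigma)$. Then $\LU\le\min_\sigma(\LU_\sigma+c_\sigma)$. The sets $\Gamma_\sigma$ cover $\LX_n$, so Lemma~\ref{lem:max} gives equality everywhere.

For uniqueness, it suffices to show that $\min_{\sigma'\ne\sigma}(\LU_{\sigma'}-\LU_\sigma)$ is unbounded above for each $\sigma$. Indeed, this forces $c_\sigma=\sup(\LU-\LU_\sigma)$ in any representation~\eqref{min}. For sorted $\sigma$, use Lemma~\ref{lem:sorted}(c). If $j$ is a descent of $\sigma$, let $r\to0$. By Proposition~\ref{prop:link}, $\LU_{\sigma'}-\LU_\sigma$ tends to $+\infty$ if $j$ is not a descent of $\sigma'$. Otherwise it tends to $\LU_{\hat\sigma'}-\LU_{\hat\sigma}$ plus a constant. Induction completes the proof.
\end{proof}

The representation~\eqref{min} is analogous to the max-plus Martin representation of~\cite{AGW}, with the $\LU_\sigma$ as the minimal boundary.

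\appendix
\section{The case $\lambda=0$}\label{app}
Let $\lambda=0$, so that $V$ consists of the functions on the words with $\sum_j\sigma_j\in\{0,1\}$. Let $V^{\le N}\subset V$ be spanned by the $\tau_S$ with $|S|\le N$. Let $V^{(N)}$ be the orthogonal complement of $V^{\le N-1}$ in $V^{\le N}$. These spaces are invariant under permutations, hence under the $K_j$. The space $V^{(0)}$ consists of the constants, and $s\otimes\hat V^{(N-1)}\subset V^{(N)}$. For $\psi\in V^{(N)}$, put
\[
h_\psi(y)=(-1)^N\sum_{|S|=N}\la\tau_S,\psi\ra\prod_{i\in S}y_i.
\]
The map $\psi\mapsto h_\psi$ is injective and permutation-equivariant. The polynomial $h_\psi$ is translation invariant, because $\tau_T\sum_{i\notin T}\tau_i\in V^{\le|T|}$. A nonzero translation-invariant multilinear polynomial has degree at most $n/2$, so only $N\le n/2$ occurs. Define $\omega$ by $\la\omega(y),\psi\ra=h_\psi(y)$ on each $V^{(N)}$.

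\begin{lemma}\label{lem:zero}
Lemma~\ref{lem:KZ} holds for $\lambda=0$ with this $\omega$. On $V^{(N)}$ we have $\sum_jx_j\tilde K_j=-4N(n-N+1)$, and $F$ is translation invariant and homogeneous of degree $N-4N(n-N+1)/\kappa$. For $N\ge1$, formula~\eqref{flux} holds with $\gamma=2\sqrt2\,(4(n-N+1)-\kappa)$. If $N\ge1$ and $\kappa<8$, then $\gamma>0$ and the degree is negative.
\end{lemma}
\begin{proof}
Let $h=h_\psi$. For a multilinear polynomial, the divided difference is
\[
\delta_{j\ell}h:=\frac{h-P_{j\ell}h}{y_j-y_\ell}=(\partial_j-\partial_\ell)h+(y_j-y_\ell)\partial_j\partial_\ell h,\qquad\text{and}\qquad\partial_j(P_{j\ell}h-h)=-\delta_{j\ell}h.
\]
Translation invariance and $\partial_j^2h=0$ give $\sum_{\ell\ne j}\partial_j\partial_\ell h=0$. With Euler's identity, this gives $\sum_{\ell\ne j}\delta_{j\ell}h=(n-N+1)\partial_jh$. Hence
\begin{equation}\label{Kh}
\tilde K_jh=-4(n-N+1)\partial_jh-4\sum_{\ell\ne j}\frac{(y_j-x_j)-(y_\ell-x_\ell)}{x_j-x_\ell}\,\delta_{j\ell}h.
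\end{equation}
At the point $y=x$ we obtain
\begin{equation}\label{two}
\tilde K_jh=-4(n-N+1)\partial_jh,\qquad\partial_j(\tilde K_jh)=-4\sum_{\ell\ne j}\frac{(\partial_j-\partial_\ell)h}{x_j-x_\ell}.
\end{equation}

Let $\kappa\partial_j\psi=\tilde K_j\psi$ and $F(x)=h_{\psi(x)}(x)$. The first identity in~\eqref{two} gives
\[
\kappa\partial_jF=(\kappa-4(n-N+1))\,(\partial_jh_{\psi(x)})(x).
\]
Differentiating once more and using the second identity gives~\eqref{Feq}. The last display also yields the translation invariance and the degree of $F$. Together with $h_{s\otimes\hat\psi}=\sqrt2\,(y_{j+1}-y_j)h_{\hat\psi}$, it yields~\eqref{flux}. The signs follow from $n-N+1\ge2$.

Now let $h$ correspond to a joint eigenvector in $V^{(N)}$. Suppose that $h$ vanishes at $y=x$ to exact order $q\ge1$, with leading Taylor term $h_q$. The left side of~\eqref{Kh} vanishes to order at least $q$. By Euler's identity for $h_q$, the term of order $q-1$ on the right side is
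\[
-4(n-N+1)\partial_jh_q+4(q-1)\partial_jh_q=-4(n-N-q+2)\partial_jh_q.
\]
Since $q\le N\le n/2$, all $\partial_jh_q$ vanish, a contradiction. So $h(x)\ne0$, and the joint spectrum on $V^{(N)}$ is simple. By~\eqref{two}, the eigenvalue $\tilde k$ satisfies~\eqref{keq} and $x\cdot\tilde k=-4N(n-N+1)$. These numbers are distinct for distinct $N\le n/2$. So the joint spectrum on $V$ is simple, and (F1) identifies it.
\end{proof}

\begin{lemma}\label{lem:transl}
Let $\lambda=0$ and $\kappa\in(0,8)$. Every nonnegative solution of~\eqref{BPZ} is translation invariant.
\end{lemma}
\begin{proof}
We work on the full space $\R^{\{\pm1\}^n}$. In~\eqref{KZ}, replace $b\tau_j$ by $\mathsf M$ acting on the $j$-th letter, where $\mathsf M$ is the $2\times2$ matrix whose transpose sends $1\mapsto\tau$ and $\tau\mapsto0$. This system is compatible. The proof of Lemma~\ref{lem:KZ} shows that $\Psi\mapsto\la\one,\Psi\ra$ is a bijection from its solutions onto the solutions of~\eqref{BPZ} with $\lambda=0$, and that $\kappa\partial_jF=\la\tau_j,\psi\ra$.

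About the term $b\tau_j$, the proofs of Lemma~\ref{lem:wallsol}, of~\eqref{shift} and of Lemma~\ref{lem:kato} use only that it is a constant traceless matrix acting on one letter. They therefore remain valid, with transposed matrices in the dual system. Formula~\eqref{flux} holds with $\hat\omega=\one$ and $\gamma=2\sqrt2$.

We use induction on $n$; the cases $n\le1$ are clear. Let $F\ge0$ and put $T=\sum_j\partial_j$. As in Step~3 of the proof of Theorem~\ref{thm:cone}, the flux is nonpositive on every wall. So each $\la\one,\pi_j\Psi\ra$ is a nonnegative solution, and it is translation invariant by induction. Hence $\pi_jT\Psi=T\pi_j\Psi=0$ for all $j$, and $TF$ is entire by Lemma~\ref{lem:wallsol}(c). Each homogeneous Taylor component of $TF$ solves~\eqref{Feq}, and the solution space has finite dimension. So $TF$ is a polynomial.

By Lemma~\ref{lem:kato} with $\phi(t)=-t$, the weighted spherical means of $F$ are nonincreasing in the radius. Equation~\eqref{div} is scale invariant when $m=0$. Harnack's inequality and interior gradient estimates therefore give $|\nabla F(\rho y)|\le C/\rho$ for $\rho\ge1$, locally uniformly in $y\in\LX_n$. The polynomial $TF$ tends to zero along all rays in an open cone, so it vanishes.
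\end{proof}

\end{document}
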